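\documentclass{llncs}

\usepackage{times,amsmath,amssymb,enumerate}

\newcommand{\CWP}{\mathsf{CWP}}
\newcommand{\coRP}{\mathsf{coRP}}
\newcommand{\coRNC}{\mathsf{coRNC}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title{Parallel Identity Testing for Powerful Skew Circuits
by Evaluation at a Random Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\institute{}

\maketitle

\begin{abstract}
A short proof is given for the theorem of K\"onig and Lohrey that identity
testing for skew circuits with binary encoded exponents is in $\coRNC^2$, both
over $\ZZ$ and over $\FF_p$ for a prime $p$ given in unary. The circuit is
evaluated at a random point of the ring $\FF_p[y]/(y^r-1)$, where taking a
$p$-th power just permutes the coefficients. A small change extends the test to
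$\ZZ_m$ for every modulus $m$ given in unary, a case that K\"onig and Lohrey
left open.
\end{abstract}

\section{Introduction}

In \emph{polynomial identity testing} (PIT) one has to decide whether the
polynomial computed by a given arithmetic circuit is zero. Evaluation at a
random point puts this problem into $\coRP$ \cite{IbMo83}. If the circuit is
\emph{skew}, which means that each multiplication has an input gate among its
operands, then the evaluation is a matrix powering and can be parallelized.
K\"onig and Lohrey \cite{KoLo} introduced \emph{powerful} skew circuits, whose
input gates may carry powers $x^N$ with $N$ written in binary. They proved that
PIT for these circuits is in $\coRNC^2$ over $\ZZ$ and over $\FF_p$, and they
derived the same bound for the equality of grammar-compressed strings and
pictures, and for the compressed word problem of several wreath products.

The difficulty lies in the big powers. The value of $x^N$ at a random integer is
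too long to write down, and modular powering of integers is not known to be in
$\NC$. We know of two earlier ways around this. The proof in \cite{KoLo} gives up
evaluation at a point. It makes the circuit univariate and computes its
remainder modulo a random polynomial. Correctness then comes from a theorem of
Agrawal and Biswas \cite{AgBi03}, and the depth bound from the modular powering
algorithm of Fich and Tompa \cite{FiTo88} and Eberly's parallel polynomial
arithmetic \cite{Eb89}. Balaji, Perifel, Shirmohammadi and Worrell
\cite[Section~4.1]{BPSW21} gave another randomized $\NC$ algorithm, for
univariate circuits over $\ZZ$. It evaluates the circuit numerically at a random
complex root of unity. This requires power series approximations, an analysis of
the propagated error, and a lower bound for random conjugates of algebraic
integers. It does not cover $\FF_p$.

In this paper we show that exact evaluation at a random point does work, if the
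point is taken from the ring $\FF_p[y]/(y^r-1)$ for a suitable small $r$. If
$N$ has the digits $N_0,N_1,\ldots$ in base $p$, then every element $a(y)$ of
this ring satisfies
\begin{equation} \label{eq-power}
a(y)^N = \prod_i a\big(y^{\,p^i \bmod r}\big)^{N_i} .
\end{equation}
So a big power of $a$ is a short product of copies of $a$ with permuted
coefficients. This formula takes the place of the Fich--Tompa algorithm, and the
Schwartz--Zippel lemma takes the place of the Agrawal--Biswas theorem. There is
no reduction to one variable, no computation of degrees, no division of
polynomials and no approximation. Besides the Schwartz--Zippel lemma, we only
quote Chebyshev's bound for primes and the parallel complexity of integer
arithmetic.

The individual ideas have earlier sources. Fich and Tompa \cite{FiTo88} expand
exponents in base $p$ in order to use the Frobenius map. That this map is
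especially cheap when $y$ is a root of unity of small order is the idea behind
the exponentiation circuits of Healy and Viola \cite{HeVi06} for the fields
$\FF_2[y]/(y^{2\cdot 3^l}+y^{3^l}+1)$; formula \eqref{eq-power} is their device
for general $p$ and $r$. Our choice of $r$, and the use of random polynomials $a$
with coefficients $0$ and $1$, come from \cite{AgBi03}. In effect, the test in
\cite{AgBi03} looks at the \emph{preimages} under $a$ of a primitive $r$-th root
of unity $\zeta$. We look at the \emph{image} $a(\zeta)$, which stays in the
field $\FF_p(\zeta)$, where \eqref{eq-power} applies. Matrix powering and the
passage from $\ZZ$ to small primes are standard and are used in \cite{KoLo} as
well. Our contribution is to combine these ideas into a direct proof.

The proof also goes further. K\"onig and Lohrey ask in \cite{KoLo} whether their
theorem holds over $\ZZ_m$ for composite $m$. We show that it does. As a
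consequence, the compressed word problem for $G \wr \ZZ^d$ is in $\coRNC^2$ for
every finitely generated abelian group $G$.

\section{Background from complexity theory}

A function is computable in $\NC^i$ if it has logspace-uniform Boolean circuits
of fan-in two, polynomial size and depth $O(\log^i n)$. Logspace computable
functions are in $\NC^2$; see \cite{Vol99}. A language is in $\coRNC^2$ if there
are $\NC^2$-circuits with polynomially many additional random input bits that
accept each member with probability $1$ and each non-member with probability at
most $1/2$. Iterated sums, iterated products and division with remainder of
binary encoded integers can be computed in $\NC^1$ \cite{HeAlBa02}.

We will need two small primes. Chebyshev's estimate
\cite[Theorem~414]{HaWr} provides an integer constant $c \geq 1$ such that, for
all $s \geq 1$, the product of the primes up to $cs$ exceeds $2^s$. We use it in
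the following form.

\begin{proposition} \label{prop-prime}
If $s \geq 1$ and $z$ is an integer with $0 < |z| \leq 2^s$, then some prime
that is at most $cs$ does not divide $z$.
\end{proposition}

\section{Polynomials and circuits}

By the degree of a polynomial we mean its total degree.

\begin{proposition}[Schwartz--Zippel lemma \cite{DeLi78,Sch80,Zi79}]
\label{prop-SZ}
Let $K$ be a field, let $g \in K[x_1,\ldots,x_k]$ be non-zero of degree at most
$D$, and let $T \subseteq K$ be finite and non-empty. A uniformly random point
of $T^k$ is a zero of $g$ with probability at most $D/|T|$.
\end{proposition}

A \emph{powerful skew circuit} $\cC$ is an acyclic circuit with a distinguished
output gate, in which each gate $A$ is of one of three kinds:
\begin{itemize}
\item an input gate, labelled with a sum of monomials
$b\, x_1^{e_1} \cdots x_k^{e_k}$, each of which is given as a tuple
$(b,e_1,\ldots,e_k)$ of binary encoded integers with $e_1,\ldots,e_k \geq 0$;
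\item an addition gate $A = B + C$;
\item a multiplication gate $A = B \times C$, where $C$ is an input gate.
\end{itemize}
Residues are written as integers, so we can always regard the output of $\cC$ as
a polynomial $f \in \ZZ[x_1,\ldots,x_k]$. PIT over $\ZZ$ asks whether $f=0$, and
PIT over $\ZZ_m$ asks whether $m$ divides all coefficients of $f$.

Throughout, $n \geq 2$ is the bit length of the whole input. Thus $k \leq n$,
there are at most $n$ gates, and the absolute values of all coefficients and
exponents in the labels add up to less than $2^n$. The \emph{height} of a gate is
the number of gates on a longest path from an input gate to it. The next two
lemmas are routine.

\begin{lemma} \label{lemma-bounds}
The degree of $f$ is at most $n2^n$, and its coefficients have absolute value
at most $2^{n^2}$.
\end{lemma}

\begin{proof}
Let the norm of a polynomial be the sum of the absolute values of its
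coefficients. It is subadditive and submultiplicative. Each label has degree and
norm at most $2^n$. Since each multiplication has a label as one factor,
induction shows that a gate of height $h$ has degree at most $h2^n$ and norm at
most $2^{hn}$.
\qed
\end{proof}

Now substitute elements of a commutative ring $R$ for $x_1,\ldots,x_k$, and let
$v_A \in R$ be the resulting value of gate $A$. We define a square matrix $M$
over $R$, indexed by the gates and one further index $*$. Writing
$\mathbf{e}_A$ for the unit vectors, row $*$ is $\mathbf{e}_*$, and row $A$ is
\[
v_A \mathbf{e}_* \ \text{ for an input gate $A$}, \qquad
\mathbf{e}_B + \mathbf{e}_C \ \text{ for } A = B+C, \qquad
v_C \mathbf{e}_B \ \text{ for } A = B \times C .
\]
Only values of input gates are needed to write down $M$.

\begin{lemma} \label{lemma-matrix}
If $t$ is at least the height of $A$, then $M^t[A,*] = v_A$.
\end{lemma}

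\begin{proof}
We have $M^t[*,*]=1$ for all $t \geq 0$. Hence, in the three cases above,
$M^t[A,*]$ equals $v_A$, $M^{t-1}[B,*] + M^{t-1}[C,*]$ and $v_C M^{t-1}[B,*]$,
respectively. The claim follows by induction on the height.
\qed
\end{proof}

\section{PIT for powerful skew circuits} \label{sec-main}

We can now prove the main theorem of \cite{KoLo}.

\begin{theorem} \label{thm-main}
PIT for powerful skew circuits is in $\coRNC^2$ over $\ZZ$, and also over
$\FF_p$, where the prime $p$ may be given in unary as part of the input.
\end{theorem}

For a prime $p$, let $r$ be the smallest prime that does not divide
$p \prod_{i=1}^{2n-1} (p^i-1)$. This product is at most $p^{2n^2}$, so
$r = O(n^2 \log p)$ by Proposition~\ref{prop-prime}. Put
\[
R = \FF_p[y]/(y^r-1) \qquad \text{and} \qquad
S = \Big\{ \sum_{j=0}^{2n-1} b_j y^j \;\Big|\; b_0,\ldots,b_{2n-1} \in \{0,1\} \Big\} .
\]
The \emph{test for $p$} is the following:
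\begin{quote}
Choose $a_1,\ldots,a_k \in S$ uniformly and independently. Accept if and only if
$f(a_1,\ldots,a_k) = 0$ in $R$.
\end{quote}
If $f \equiv 0 \pmod p$, then the test always accepts. Otherwise it accepts with
probability at most $1/2$, by Lemma~\ref{lemma-bounds} and the next lemma.

\begin{lemma} \label{lemma-sound}
Let $g \in \FF_p[x_1,\ldots,x_k]$ be non-zero of degree at most $n2^n$. The
probability that $g(a_1,\ldots,a_k)=0$ in $R$ is at most $n/2^n \leq 1/2$.
\end{lemma}

\begin{proof}
Since $r \neq p$, the algebraic closure of $\FF_p$ contains an element $\zeta$ of
multiplicative order $r$. Let $d$ be its degree over $\FF_p$. Then $\zeta$ lies in
a field with $p^d$ elements, so $r$ divides $p^d-1$. By the choice of $r$ we get
$d \geq 2n$. Hence $1,\zeta,\ldots,\zeta^{2n-1}$ are linearly independent over
$\FF_p$, and the $2^{2n}$ values $a(\zeta)$ with $a \in S$ are distinct.

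If $g(a_1,\ldots,a_k)=0$ in $R$, then the homomorphism $y \mapsto \zeta$ gives
$g(a_1(\zeta),\ldots,a_k(\zeta))=0$. By Proposition~\ref{prop-SZ}, this has
probability at most $n2^n/2^{2n}$.
\qed
\end{proof}

\noindent
{\em Proof of Theorem~\ref{thm-main}.}
We show that for every prime $p \leq cn^2$, the test for $p$ has a Boolean
circuit of size $n^{O(1)}$ and depth $O(\log^2 n)$ that can be constructed from
$n$ and $p$ in space $O(\log n)$. The prime $r$ and the numbers $jp^i \bmod r$
for $i,j < 2n$ depend only on $n$ and $p$. They are found by trial and repeated
modular multiplication of numbers with $O(\log n)$ bits, so they can be built
into the circuit.

An element of $R$ is stored as its list of $r$ coefficients. Iterated sums in
$R$, the product of two elements of $R$, and the product of two matrices over $R$
are in $\NC^1$: each coefficient of the result is a sum, taken modulo $p$, of
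polynomially many residues or products of two residues. With a balanced tree,
polynomially many elements of $R$ can therefore be multiplied in $\NC^2$. We
compute $f(a_1,\ldots,a_k)$ in two steps.

\medskip
\noindent
{\em Step 1: the input gates.}
Let $a = \sum_j b_j y^j$ be one of $a_1,\ldots,a_k$, and let $N < 2^n$ be an
exponent from a label. Its digits $N_i = \lfloor N/p^i \rfloor \bmod p$, for
$0 \leq i < n$, can be computed in $\NC^1$. The $p$-th power map on $R$ is additive
and $y^r=1$, so
\[
a^{p^i} = \sum_{j=0}^{2n-1} b_j\, y^{\,jp^i \bmod r} .
\]
Thus $a^N = \prod_{i<n} (a^{p^i})^{N_i}$ is a product of fewer than $np$ elements
of $R$ that can be read off from the bits $b_j$. This is
formula~\eqref{eq-power}, and it yields $a^N$ in $\NC^2$. We do this for all
powers in all labels in parallel. One more round of products and one round of
sums give the values of all input gates.

\medskip
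\noindent
{\em Step 2: the output gate.}
From $\cC$ and these values we write down the matrix $M$ in logspace, and we
square it $\lceil \log_2 n \rceil$ times. This takes depth $O(\log^2 n)$. By
Lemma~\ref{lemma-matrix}, the entry in the row of the output gate and column $*$
is $f(a_1,\ldots,a_k)$. We compare it with zero.

\medskip
\noindent
Now run the tests for all primes $p \leq cn^2$ in parallel. Over $\FF_p$, the
input prime is at most $n$, because it is given in unary, and we return the
answer of its test. Over $\ZZ$, we accept if all tests accept. This always happens
if $f=0$. If $f \neq 0$, then $f$ has a non-zero coefficient, whose absolute value
is at most $2^{n^2}$ by Lemma~\ref{lemma-bounds}. By
Proposition~\ref{prop-prime}, some prime $p \leq cn^2$ does not divide this
coefficient, and the test for this $p$ accepts with probability at most $1/2$.
\qed

\section{Composite moduli and wreath products}

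This section goes beyond Theorem~\ref{thm-main} and is not needed for its proof.

\subsection{Identity testing over $\ZZ_m$}

Formula~\eqref{eq-power} can fail modulo a higher power $q$ of $p$, but it
remains true for those elements that are $q$-th powers. This is the classical
construction of Teichm\"uller representatives; see
\cite[Chapter~II, \S4]{Se79}. We include the short argument.

\begin{theorem} \label{thm-composite}
PIT for powerful skew circuits over $\ZZ_m$ is in $\coRNC^2$, where $m \geq 2$ may
be given in unary as part of the input.
\end{theorem}

\begin{proof}
We have $f \equiv 0 \pmod m$ if and only if $f \equiv 0 \pmod q$ for all prime
powers $q$ dividing $m$. These are at most $n$ and can be listed in logspace. We
test them in parallel and accept if all tests accept. So fix $q = p^e \leq n$ with
$e \geq 1$. Take $r$, $R$ and random $a_1,\ldots,a_k \in S$ as in the test for
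$p$, and accept if and only if
\[
f(a_1^q,\ldots,a_k^q) = 0 \quad \text{in } R' = \ZZ_q[y]/(y^r-1) .
\]

We first check that this can be decided in $\NC^2$. For $u,v \in \ZZ[y]$ and
$j \geq 1$, the binomial theorem shows that $u \equiv v \pmod{p^j}$ implies
$u^p \equiv v^p \pmod{p^{j+1}}$. Applying this $e$ times to
$a(y)^{p^i} \equiv a(y^{p^i}) \pmod p$ gives
$a(y)^{qp^i} \equiv a(y^{p^i})^q \pmod q$. Hence
\[
(a^q)^N = \prod_{i<n} a\big(y^{\,p^i \bmod r}\big)^{qN_i} \quad \text{in } R'
\]
for $a \in S$ and $N<2^n$. This product has fewer than $npq$ factors, so Steps~1
and~2 from Section~\ref{sec-main} can be carried out with coefficients modulo $q$.

If $f \equiv 0 \pmod q$, then we always accept. Otherwise $f = p^j g$, where
$0 \leq j<e$ and $g$ is an integer polynomial of the same degree as $f$ with
$g \not\equiv 0 \pmod p$. Suppose that we accept. Then $p^j$ annihilates each of
the $r$ coefficients of $g(a_1^q,\ldots,a_k^q) \in R'$, so these are all multiples
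of $p$. In $R$ we therefore have
\[
g(a_1,\ldots,a_k)^q = g(a_1^q,\ldots,a_k^q) = 0 .
\]
Since $q$ and $r$ are coprime, the $q$-th power map on $R$ permutes the
coefficients. Hence $g(a_1,\ldots,a_k)=0$ in $R$, which has probability at most
$1/2$ by Lemma~\ref{lemma-sound}.
\qed
\end{proof}

\subsection{Compressed word problems}

For a finitely generated group $G$, the compressed word problem $\CWP(G)$ has as
input a context-free grammar that generates exactly one word over the generators
and their inverses. The question is whether this word represents $1 \in G$. We
write $G \wr H$ for the restricted wreath product. The following was proved in
\cite{KoLo} for the case that $G$ is a direct product of cyclic groups of
infinite or prime order.

\begin{corollary}
If $G$ is a finitely generated abelian group and $d \geq 1$, then
$\CWP(G \wr \ZZ^d)$ is in $\coRNC^2$.
\end{corollary}

\begin{proof}
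Write $G = G_1 \times \cdots \times G_s$, where each $G_i$ is $\ZZ$ or some
$\ZZ_m$ with $m \geq 2$ (if $G$ is trivial, first embed it into $\ZZ$). The
projections embed $G \wr \ZZ^d$ into $\prod_i (G_i \wr \ZZ^d)$, so it suffices to
treat each factor. It is shown in \cite[Section~6]{KoLo} that
$\CWP(G_i \wr \ZZ^d)$ is $\NC^2$-reducible to $\CWP(G_i \wr \ZZ)$, and that the
latter is $\NC^2$-reducible to PIT for powerful skew circuits over the ring $G_i$.
Now apply Theorems~\ref{thm-main} and~\ref{thm-composite}.
\qed
\end{proof}

\section{Open problems}

The product in \eqref{eq-power} has up to $p-1$ factors for each digit of $N$.
Our proof, like the original one, therefore needs $p$ in unary. We do not know
whether Theorem~\ref{thm-main} holds for primes given in binary. Our test also
remains randomized, so it does not answer the question from \cite{KoLo} whether
equality of grammar-compressed strings is in $\NC$.

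\end{document}
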